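\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Braginskii equations from the Landau--Coulomb system]{Derivation of the spatially
homogeneous \\ Braginskii equations from the \\ multispecies Landau--Coulomb system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The limit of vanishing electron--ion mass ratio is performed in the spatially homogeneous
Landau system with Coulomb interactions and external electric and magnetic fields. For
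large initial data with finite entropy and finitely many moments, every weak solution
converges to a pair of Maxwellians with two temperatures. The limit obeys Ohm's law with
the Spitzer--H\"arm conductivity tensor, Joule's heating law, and the Landau--Spitzer law of
temperature equilibration. Global weak solutions are constructed for any number of species
and arbitrary masses. The proof combines a coercivity estimate for the entropy production,
bounds for the runaway electrons, and weak compactness. It needs neither regularity nor
uniqueness of the solutions.
\end{abstract}

\maketitle

\section{Introduction}

The classical transport laws of a fully ionized plasma are computed from the Landau
equations for electrons and ions \cite{Bra65,Lan36,SpHa53}. We derive these laws rigorously
in the spatially homogeneous case, starting from arbitrarily large data. The distribution
functions $f_k(v,t)$ of species with masses $m_k>0$ and charges $q_k\neq0$ solve
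\begin{align}
  & \pa_t f_k + \frac{q_k}{m_k}(E+v\times B)\cdot\na f_k
  = \sum_{l=1}^s\frac{c_{kl}}{m_k}\diver\int_{\R^3}A(v-v_*)
  \Big(\frac{\na_v}{m_k}-\frac{\na_{v_*}}{m_l}\Big)f_k(v)f_l(v_*)\dd v_*, \label{1.eq} \\
  & f_k(\cdot,0)=f_k^0\quad\mbox{in }\R^3,\ k=1,\ldots,s. \label{1.ic}
\end{align}
Here $A(z)=|z|^{-3}(|z|^2\mathbb{I}-z\otimes z)$ is the Coulomb kernel and
$c_{kl}=q_k^2q_l^2\log\Lambda/(8\pi\eps_0^2)$, with the Coulomb logarithm $\log\Lambda>0$ and
the vacuum permittivity $\eps_0$. The fields $E\in L^\infty(0,\infty;\R^3)$ and $B\in\R^3$ are given.

For one species without fields, Villani \cite{Vil98} constructed weak solutions, and Guillen
and Silvestre \cite{GuSi25} proved global regularity by means of the Fisher information.
Less is known for mixtures. The linearized system was analyzed in \cite{GuZa17}. The
Fisher information method covers kernels of order $|z|^{2+\gamma}$ with $\gamma\ge-\sqrt8$
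\cite{JWY25,Zhu25}, which excludes the Coulomb value $\gamma=-3$; the case of infinitely heavy ions is
also treated in \cite{JWY25}. Hu, J\"ungel, and Zamponi \cite{HJZ23} proved
global existence for a Fokker--Planck simplification of \eqref{1.eq} and raised the
question of weak solutions to the full system. Our first result, an adaptation of the
one-species theory, provides them. We write $\vv=(1+|v|^2)^{1/2}$; weak solutions are defined in
Section \ref{sec.weak}.

\begin{theorem}[Global weak solutions]\label{thm.ex}
Let $f_k^0\ge0$ have positive mass and satisfy
$\int_{\R^3}f_k^0(\vv^2+|\log f_k^0|)\dd v<\infty$ for $k=1,\ldots,s$.
Then \eqref{1.eq}--\eqref{1.ic} has a weak solution on $[0,\infty)$.
\end{theorem}

Our main result concerns a neutral plasma of electrons ($k=1$) and singly charged ions
($k=2$). We choose units such that $m_1=q_2=-q_1=c_{kl}=1$ and both number densities equal
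one, and we set $m_2=\eps^{-2}$. The magnetic field is of order one, while the electric field in
\eqref{1.eq} is taken as $\eps E(\eps^2t)$. We pass to the slow time and measure the ion velocity
in its thermal unit,
$$
  f^\eps(v,t)=f_1(v,t/\eps^2), \quad g^\eps(w,t)=\eps^3f_2(\eps w,t/\eps^2).
$$
With the one-species operator $Q(f)=\diver\int A(v-v_*)(\na_v-\na_{v_*})f(v)f(v_*)\dd v_*$ and the flux
$J=A(v-\eps w)(\na_v-\eps\na_w)f^\eps(v)g^\eps(w)$, the system becomes
\begin{align}
  \eps^2\pa_tf^\eps-(\eps E+v\times B)\cdot\na_vf^\eps &= Q(f^\eps)+\diver_v\int_{\R^3}J\dd w,
  && f^\eps(\cdot,0)=f^0, \label{1.f} \\
  \eps\pa_tg^\eps+\eps(E+w\times B)\cdot\na_wg^\eps &= Q(g^\eps)-\diver_w\int_{\R^3}J\dd v,
  && g^\eps(\cdot,0)=g^0. \label{1.g}
\end{align}
The ion velocity, the current, and the two temperatures are
\begin{equation}\label{1.mom}
\begin{aligned}
  u^\eps&=\int_{\R^3}g^\eps w\dd w, & j^\eps&=u^\eps-\frac1\eps\int_{\R^3}f^\eps v\dd v, \\
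  T_e^\eps&=\frac13\int_{\R^3}f^\eps|v|^2\dd v, & T_i^\eps&=\frac13\int_{\R^3}g^\eps|w-u^\eps|^2\dd w.
\end{aligned}
\end{equation}
They are expected to follow the spatially homogeneous Braginskii equations
\begin{align}
  & j=T_e^{3/2}\Sigma(T_e^{3/2}B)(E+u\times B), \qquad \frac{\dd u}{\dd t}=j\times B, \label{1.ohm} \\
  & \frac{\dd T_e}{\dd t}=\frac23j\cdot(E+u\times B)-\kappa\frac{T_e-T_i}{T_e^{3/2}}, \qquad
  \frac{\dd T_i}{\dd t}=\kappa\frac{T_e-T_i}{T_e^{3/2}}, \qquad \kappa=\frac43\sqrt{\frac2\pi}. \label{1.T}
\end{align}
The first equation is Ohm's law. The conductivity tensor $\Sigma$ is defined in Section
\ref{sec.cond}, and $\Sigma(0)=\sigma\mathbb{I}$ is the conductivity of Spitzer and H\"arm \cite{SpHa53}.
The terms containing $\kappa$ are the equilibration law of Landau and Spitzer \cite{Lan36,Spi62}.

Formal derivations in this mass scaling, including spatial dependence, are due to Degond
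and Lucquin-Desreux \cite{DeLu96a,DeLu96b}; see \cite{FiNe22} for a Fokker--Planck model.
Rigorous limits of massless electrons are known for linear Fokker--Planck collisions
\cite{Her16}, under additional assumptions on the solutions \cite{BGNS18}, and for the
Vlasov--Poisson--Landau system with electrons close to a Maxwellian \cite{FlGu24}. Ohm's
law was obtained in \cite{ArSa19} from the Vlasov--Maxwell--Boltzmann system with equal
masses, in a regime of small fluctuations around a global equilibrium. We know of no earlier
proof of \eqref{1.ohm}--\eqref{1.T}. Let $M_{u,T}(v)=(2\pi T)^{-3/2}\exp(-|v-u|^2/(2T))$.

\begin{theorem}[Limit of vanishing mass ratio]\label{thm.lim}
Let $f^0$ and $g^0$ be probability densities with
$$
  \int_{\R^3}\big(f^0(\vv^{32}+|\log f^0|)+g^0(\vv^{32}+|\log g^0|)\big)\dd v<\infty,
$$
and let $(f^\eps,g^\eps)$ be any weak solutions to \eqref{1.f}--\eqref{1.g}. Let $(u,T_e,T_i)$ solve
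\eqref{1.ohm}--\eqref{1.T} on $[0,\tau]$, with the moments \eqref{1.mom} of $(f^0,g^0)$ as initial values.
Then, as $\eps\to0$,
\begin{align*}
  (u^\eps,T_e^\eps,T_i^\eps)\to(u,T_e,T_i) &\quad\mbox{uniformly in }[0,\tau], \\
  j^\eps\rightharpoonup j &\quad\mbox{weakly in }L^1(0,\tau), \\
  f^\eps\to M_{0,T_e},\quad g^\eps\to M_{u,T_i} &\quad\mbox{strongly in }L^1(0,\tau;L^1(\R^3;\vv^2\dd v)).
\end{align*}
If $E=B=0$, then $|T_e^\eps-T_e|+|T_i^\eps-T_i|\le C\eps^{1/2}$ in $[0,\tau]$ for small $\eps$.
\end{theorem}

The data need not be small, bounded, symmetric, or close to Maxwellians, and the
temperatures change by amounts of order one. The proof has to overcome three difficulties.

First, the ions occupy the region $|v|\lesssim\eps$, where the kernel is singular. The rate of energy
exchange depends on the electron distribution on this small set, although weak
solutions are not known to be bounded. We show that
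$\sqrt{f^\eps}=\sqrt{\MM^\eps}+\eps h^\eps$, where $\MM^\eps$ is a centered Maxwellian and $h^\eps$ is bounded in a
weighted $L^2(0,\tau;H^1)$ space. The Sobolev and Hardy inequalities then lose a factor $\eps^{-1/2}$ on the
linear terms and $\eps^{-1}$ on the quadratic ones, which we can afford.

Second, no moment beyond the energy is known to be bounded uniformly in $\eps$. Hence we
cannot apply the entropy production estimate of Carrapatoso, Desvillettes, and He
\cite{CDH17}, whose constant depends on the fifth moment. Lemma \ref{lem.coer} is a variant that depends
only on energy and entropy, at the price that the parameters of the Maxwellian are not
prescribed. Its first step is the averaging idea of Desvillettes \cite{Des15}.

Third, friction cannot stop electrons with $|v|\gg\eps^{-1/2}$. These runaway electrons
\cite{Dre59} reach speeds of order $1/\eps$, so that a fraction $\eps^2$ of them could already
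falsify Ohm's law. We use a polynomial weight that saturates at $|v|=\eps^{-1/4}$ and prove that their
fraction is at most $C\eps^6$. Separating close from distant collisions in this
estimate is inspired by \cite{CDH17}. The final limit uses weak compactness of the
fluctuations, in the spirit of Bardos, Golse, and Levermore \cite{BGL93}.

We comment on the scope of the result. Whether weak solutions to \eqref{1.eq} are smooth and
unique for general masses is an open problem \cite{JWY25}, and we do not settle it. Theorem
\ref{thm.lim} holds whatever the answer is. Heat conduction and viscosity require spatial dependence and are
not covered. The exponent $32$ is not optimized.

Section \ref{sec.model} introduces weak solutions and the conductivity, and it compares the limit
with the model of \cite{HJZ23}. Theorem \ref{thm.lim} is proved in Section \ref{sec.lim}. Appendix
\ref{sec.cell} treats the linearized problem behind Ohm's law, and Appendix \ref{sec.ex} contains the proof
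of Theorem \ref{thm.ex}.

\section{The model and some properties}\label{sec.model}

Integrals without a domain extend over all velocity variables in $\R^3$. We write
$f_*=f(v_*)$, $z=v-v_*$, $H(f)=\int f\log f$, and $a[f]=|\cdot|^{-1}*f$. We fix a smooth radial function
$0\le\zeta\le1$ that equals one in the ball $B_1$ and vanishes outside $B_2$, and we set $\zeta_R=\zeta(\cdot/R)$.
Recall that $A(z)z=0$ and $\diver A(z)=-2z/|z|^3$.

\subsection{Weak solutions}\label{sec.weak}

Let $V$ be the Hilbert space with norm
$$
  \|\eta\|_V^2=\int\big(\vv^{-3}|\na\eta|^2+\vv^{-1}\eta^2\big).
$$
Hardy's inequality, applied to $\vv^{-3/2}\eta$, gives
\begin{equation}\label{2.hardy}
  \int\frac{\vv^{-3}\eta^2}{|v-x|^2}\dd v\le C\|\eta\|_V^2\quad\mbox{for all }x\in\R^3.
\end{equation}
For $\theta\ge0$, we define
\begin{align*}
  G_\theta\varphi(v,v_*)&=A(z):\na^2\varphi(v)-2(1+\theta)\frac{z\cdot\na\varphi(v)}{|z|^3}, \\
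  D_{kl}&=4\iint\Big|A(z)^{1/2}\Big(\frac{\na_v}{m_k}-\frac{\na_{v_*}}{m_l}\Big)\sqrt{f_kf_{l*}}\Big|^2.
\end{align*}
A {\em weak solution} to \eqref{1.eq}--\eqref{1.ic} consists of nonnegative functions $f_k$, weakly
continuous in time with values in $L^1(\R^3)$ and with $f_k(\cdot,0)=f_k^0$. They have constant mass and
locally bounded energy, and $\sqrt{f_k}\in L^2_{\rm loc}([0,\infty);V)$. Moreover, for all
$\varphi\in C_c^2(\R^3)$, the following relations hold after integration over any interval $(0,t)$:
\begin{align}
  & \ddt\int f_k\varphi=\frac{q_k}{m_k}\int f_k(E+v\times B)\cdot\na\varphi
  +\sum_l\frac{c_{kl}}{m_k^2}\iint f_kf_{l*}G_{m_k/m_l}\varphi, \label{2.weak} \\
  & \ddt\sum_km_k\int f_k\Big(v,\frac{|v|^2}{2}\Big)=\sum_kq_k\int f_k(E+v\times B,E\cdot v), \label{2.bal} \\
  & \ddt\sum_kH(f_k)+\frac12\sum_{k,l}c_{kl}D_{kl}\le0. \label{2.ent}
\end{align}
The integrals in \eqref{2.weak} converge absolutely by \eqref{2.hardy}. By truncation, \eqref{2.weak} extends to
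radial functions $\varphi$ with $|\na\varphi|+|\na^2\varphi|\le C\vv^{-3}$.

\subsection{The scaled system}

We drop the index $\eps$ on $f$ and $g$. The weak formulation of \eqref{1.f}--\eqref{1.g} reads
\begin{align}
  \eps^2\ddt\int f\varphi&=-\int f(\eps E+v\times B)\cdot\na\varphi+\iint ff_*G_1\varphi+I_e(\varphi), \label{2.f} \\
  \ddt\int g\phi&=\int g(E+w\times B)\cdot\na\phi+\frac1\eps\iint gg_*G_1\phi+I_i(\phi), \label{2.g}
\end{align}
where
\begin{align*}
  I_e(\varphi)&=\iint f(v)g(w)G_{\eps^2}\varphi(v,\eps w), \\
  I_i(\phi)&=\int g(w)\Big((A*f)(\eps w):\na^2\phi+\frac{2(1+\eps^2)}{\eps}\na a[f](\eps w)\cdot\na\phi\Big).
\end{align*}
With the energy $\mathcal{E}^\eps=\frac32(T_e^\eps+T_i^\eps)+\frac12|u^\eps|^2$, relations \eqref{2.bal}--\eqref{2.ent} become
\begin{align}
  & \ddt\Big(u^\eps+\eps\int fv\Big)=j^\eps\times B, \qquad \frac{\dd\mathcal{E}^\eps}{\dd t}=E\cdot j^\eps, \label{2.bal2} \\
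  & \ddt(H(f)+H(g))+\eps^{-2}\big(D(f)+\eps D(g)+D_\eps\big)\le0, \label{2.ent2}
\end{align}
where
$$
  D(f)=2\iint\big|A(z)^{1/2}(\na_v-\na_{v_*})\sqrt{ff_*}\big|^2, \quad
  D_\eps=4\iint\big|A(v-\eps w)^{1/2}(\na_v-\eps\na_w)\sqrt{fg}\big|^2.
$$
An integration by parts and the Cauchy--Schwarz inequality show, for $\varphi,\phi\in C_c^2(\R^3)$, that
\begin{align}
  \Big|\iint ff_*G_1\varphi\Big|^2&\le D(f)\iint ff_*Y\cdot A(z)Y, && Y=\na\varphi(v)-\na\varphi(v_*), \label{2.flux1} \\
  |I_e(\varphi)+\eps^2I_i(\phi)|^2&\le D_\eps\iint fg\,Y\cdot A(v-\eps w)Y, && Y=\na\varphi(v)-\eps\na\phi(w). \label{2.flux2}
\end{align}

A Maxwellian $\MM=nM_{u,T}$ is called {\em admissible} if $n,T\in[1/C,C]$ and $|u|\le C$ for a
constant $C$ independent of $\eps$ and $t$. The set of close collisions is
$$
  N=\big\{(v,v_*):8|v-v_*|\le\vv+\langle v_*\rangle\big\}, \qquad N_x=\{v:(v,x)\in N\}.
$$
On $N$, we have $\frac79\vv\le\langle v_*\rangle\le\frac97\vv$ and $|z|\le\frac27\vv$.

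\begin{lemma}\label{lem.pot}
Let $\eta\in V$, $x\in\R^3$, $r\in\{1,2\}$, and $F=\sqrt{\MM}\eta$ with $\MM$ admissible. Then
\begin{align}
  & \int\frac{\eta^2\dd v}{|v-x|^r}\le C\xx^{5-r}\|\eta\|_V^2, \qquad
  \int_{B_R}\frac{\eta^2\dd v}{|v-x|^r}\le C(R)\|\eta\|_V^2, \label{2.pot1} \\
  & \int\frac{|F|\dd v}{|v-x|^r}\le C\|\eta\|_V, \qquad
  |\na a[F](x)-\na a[F](0)|\le C|x|^{1/2}\|\eta\|_V. \label{2.pot2}
\end{align}
\end{lemma}

\begin{proof}
For the first estimate, we use \eqref{2.hardy} on $N_x$ and $|v-x|\ge\vv/8$ on its complement. The
second one follows directly from \eqref{2.hardy}. The norms of $F$ in $L^1$ and $H^1\subset L^6$ are bounded by
$C\|\eta\|_V$. H\"older's inequality gives \eqref{2.pot2}, since the kernel $z/|z|^3$ and its translate by $x$
differ by $C|x|^{1/2}$ in $L^{6/5}(\R^3)$.
\end{proof}

\subsection{The conductivity tensor}\label{sec.cond}

Let $M=M_{0,1}$. Linearized electron--electron collisions and collisions with ions at rest define the form
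\begin{equation}\label{2.B}
  \BB(\chi,\varphi)=\frac12\iint MM_*(\na\chi-\na\chi_*)\cdot A(z)(\na\varphi-\na\varphi_*)
  +\int M\na\chi\cdot A(v)\na\varphi.
\end{equation}
It is nonnegative and closable on $C_c^\infty(\R^3)\subset L^2(M\dd v)$. Let $L$ be the self-adjoint operator
of its closure, and let $\mu$ be the spectral measure of $L$ for the unit vector $v_1\in L^2(M\dd v)$. Because of
$\diver(M|v|^3A(v)e_1)=-2Mv_1$, we have
\begin{equation}\label{2.cont}
  \Big|\int Mv_1\varphi\Big|^2\le\frac14\Big(\int M|v|^6A_{11}(v)\Big)\BB(\varphi,\varphi)
  =8\sqrt{2/\pi}\,\BB(\varphi,\varphi).
\end{equation}
Thus $\sigma=\int\lambda^{-1}\dd\mu(\lambda)$ is finite. We define
$$
  \Sigma(b)e=\sigma e_\parallel+\int_0^\infty\frac{\lambda e_\perp+b\times e}{\lambda^2+|b|^2}\dd\mu(\lambda)
  \quad\mbox{for }b,e\in\R^3,
$$
where $e_\parallel$ and $e_\perp$ are the components of $e$ along and across $b$ (with $e_\parallel=e$ if $b=0$). The three
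terms are the parallel, Pedersen, and Hall conductivities. The next lemma is proved in Appendix \ref{sec.cell}.

\begin{lemma}\label{lem.cell}
Let $b,e\in\R^3$ and $\sqrt{M}\chi\in V$, and assume that
$$
  \BB(\chi,\varphi)+\int M\chi(v\times b)\cdot\na\varphi=\int M(e\cdot v)\varphi
  \quad\mbox{for all }\varphi\in C_c^\infty(\R^3).
$$
Then $\int Mv\chi=\Sigma(b)e$.
\end{lemma}

The map $T\mapsto\Sigma(T^{3/2}B)$ is smooth for $T>0$, and $e\cdot\Sigma(b)e\ge\sigma|e_\parallel|^2$. Hence
\eqref{1.ohm}--\eqref{1.T} has a unique maximal solution, and both temperatures stay above
$\min\{T_e(0),T_i(0)\}$. The solution exists as long as $T_e$ is bounded.

\begin{remark}[Thermal runaway]\rm
Let $E$ be constant with $E_\parallel\neq0$. Then $T_e+T_i$ grows at least linearly, while
$T_i(t)\le\max\{T_i(0),\max_{[0,t]}T_e\}$, so $T_e$ is unbounded. The inequality
$\dd T_e/\dd t\ge cT_e^{3/2}-\kappa T_e^{-1/2}$ then shows that $T_e$ blows up at a finite time $t_*$. By
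Theorem \ref{thm.lim}, the electron energy of the kinetic solution exceeds any given bound before
$t_*$ if $\eps$ is small enough.
\end{remark}

\begin{remark}[Comparison with the Fokker--Planck model]\rm
The moment equations of the model in \cite{HJZ23} are closed. Add the fields and take the Coulomb exponent.
A formal expansion in $\eps$, which is not used below, then gives \eqref{1.ohm}--\eqref{1.T} with $\kappa$ replaced by
$2$ and $\mu$ replaced by the Dirac mass at $1$. Multiplying the interspecies coefficients by $\kappa/2$ yields
the correct equilibration law and the Dirac mass at $\kappa/2$. This is the mean of the true measure, as
$\int\lambda\dd\mu=\BB(v_1,v_1)=\kappa/2$. However, $\BB(v_1,\varphi)=2\int Mv_1|v|^{-3}\varphi$ shows that $v_1$ is not an
eigenfunction of $L$, and so $\sigma>2/\kappa$ by Jensen's inequality. Thus no constant factor makes both laws exact.
Numerically, $\sigma\kappa/2\approx1.97$ \cite{SpHa53}.
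\end{remark}

\section{Proof of Theorem \ref{thm.lim}}\label{sec.lim}

We choose $C_0$ larger than the maximum of $\frac32(T_e+T_i)+\frac12|u|^2$ over $[0,\tau]$. Let $\tau_\eps\le\tau$ be
the largest time such that the continuous function $\mathcal{E}^\eps$ is at most $C_0$ in $[0,\tau_\eps]$. We work on this
interval and show at the end that $\tau_\eps=\tau$. The constants $c,C>0$ do not depend on $\eps\le1/16$ or $t$.

The energy bound gives lower bounds for $H(f)$ and $H(g)$. We infer from \eqref{2.ent2} that
$H(f)+H(g)\le C$, hence $T_e^\eps,T_i^\eps\ge c$, and that
\begin{equation}\label{3.X}
  \int_0^{\tau_\eps}X\dd t\le C, \quad\mbox{where }X=1+\eps^{-2}\big(D(f)+\eps D(g)+D_\eps\big).
\end{equation}

\subsection{Distance to the Maxwellians}

\begin{lemma}[Coercivity]\label{lem.coer}
Let $f$ be a probability density with $\sqrt f\in H^1_{\rm loc}(\R^3)$, $\int f|v|^2\le C_1$, and $H(f)\le C_1$. Then
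there is an admissible Maxwellian $\MM$ such that
$$
  \|\sqrt f-\sqrt{\MM}\|_V^2\le CD(f).
$$
All constants depend only on $C_1$. The same holds, uniformly in $0<\delta\le1$, if $A$ is replaced by
$A_\delta(z)=(\delta+|z|^2)^{-3/2}(|z|^2\mathbb{I}-z\otimes z)$.
\end{lemma}

\begin{proof}
We write $D=D(f)$, $\xi=\na\log f$, and $q=z\times(\xi-\xi_*)$, so that $2D=\iint ff_*|z|^{-3}|q|^2$. We only use that
$|z|^{-3}\ge c\vv^{-3}$ for bounded $v_*$, which is also true for the regularized kernel.

Choose $R$ such that $\int_{B_R}f\ge1/2$. The entropy bound makes $f$ uniformly integrable. The sets on which
a normalized polynomial of degree at most two is small have uniformly small measure in $B_R$. Therefore,
\begin{equation}\label{3.poly}
  \int_{B_R}f|P|^2\ge c|P|^2
\end{equation}
for all such polynomials, where $|P|$ on the right is the norm of the coefficients. The same holds for $ff_*$ on $B_R\times B_R$.

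{\em Step 1: $\xi$ is almost affine.} By \eqref{3.poly}, there are affine functions $\ell_k$ with bounded coefficients such that
$\int_{B_R}f\ell_k=0$ and $\int_{B_R}f\ell_kv=e_k$. Then $\int_{B_R}f_*\ell_k(v_*)q\,\dd v_*$ equals $-e_k\times\xi(v)$ plus an affine
function of $v$. As $\sum_ke_k\times(e_k\times\xi)=-2\xi$, we find a matrix $S$ and a vector $b$ with
$|\xi(v)-Sv-b|^2\le C\int_{B_R}f_*|q|^2\dd v_*$. Hence
$$
  \int f\vv^{-3}|\xi-Sv-b|^2\le CD.
$$
Inserting this into the definition of $q$ gives $\iint_{B_R\times B_R}ff_*|z\times Sz|^2\le CD$. The polynomial $z\times Sz$
vanishes identically only if $S$ is a multiple of $\mathbb{I}$. Thus \eqref{3.poly} yields $|S+\beta\mathbb{I}|^2\le CD$ for some $\beta\in\R$, and
\begin{equation}\label{3.fisher}
  \int f\vv^{-3}|\xi+\beta v-b|^2\le CD.
\end{equation}

{\em Step 2: Bounds for $\beta$ and $b$.} For a vector field $Z\in C_c^1(B_{2R'})$, we deduce from \eqref{3.fisher} that
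$$
  \Big|\int f\diver Z-\int fZ\cdot(\beta v-b)\Big|\le C(R')\|Z\|_{L^\infty}D^{1/2}.
$$
The choice $Z=\zeta_R(\beta v-b)$ and \eqref{3.poly} give $|\beta|+|b|\le C(1+D^{1/2})$. Consequently,
$\|\sqrt f\|_V^2\le C(1+D)$. This proves the lemma with $\MM=M$ if $D$ exceeds a fixed positive constant, so we may assume that $D$ is small.

Next, we take $Z=\zeta_{R'}(v-\bar v)$, where $\bar v$ is the mean of the normalized measure $\zeta_{R'}f\dd v$. For a large but fixed $R'$, we have
$\int f\diver Z\ge2$. Thus $\beta\int f\zeta_{R'}|v-\bar v|^2\ge1$, and so $\beta\ge1/C_1$. This shows that
$\MM_0=M_{b/\beta,1/\beta}$ is admissible.

{\em Step 3: A Poincar\'e inequality.} Let $\mathcal{P}\eta=\na\eta+\frac12(\beta v-b)\eta=\sqrt{\MM_0}\na(\eta/\sqrt{\MM_0})$.
Expanding the square and integrating by parts, we obtain, for some fixed $R_1\ge R$,
$$
  \int\vv^{-3}|\mathcal{P}\eta|^2\ge c\|\eta\|_V^2-C\int_{B_{R_1}}\eta^2\quad\mbox{for }\eta\in V.
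$$
We take $\eta=\sqrt f-\sqrt{n\MM_0}$, where $\sqrt n$ is the average of $\sqrt{f/\MM_0}$ over $B_{R_1}$. Then
$\mathcal{P}\eta=\mathcal{P}\sqrt f$, and the left-hand side is at most $CD$ by \eqref{3.fisher}. The same bound holds for the last integral, by
the Poincar\'e--Wirtinger inequality for $\eta/\sqrt{\MM_0}$. Hence $\|\eta\|_V^2\le CD$. Finally, $n\le C$ by definition,
and $n\ge c$ because $\int_{B_R}f\ge1/2$ and $D$ is small.
\end{proof}

Collisions with the ions fix the center of the electron Maxwellian. For $\varphi\in C_c^\infty(\R^3)$, we introduce
\begin{equation}\label{3.Gamma}
  \Gamma[F](x)=\int F(v)G_0\varphi(v,x)\dd v=-\int\na F\cdot A(v-x)\na\varphi\,\dd v.
\end{equation}
In view of \eqref{2.pot1} and Lemma \ref{lem.coer},
\begin{equation}\label{3.Ie}
  I_e(\varphi)=\int g(w)\Gamma[f](\eps w)\dd w+O\big(\eps^2(1+D(f))\big).
\end{equation}

\begin{lemma}\label{lem.center}
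There are admissible Maxwellians $\MM^\eps(t)=n^\eps M_{0,\vartheta^\eps}$, measurable in $t$, such that
\begin{equation}\label{3.h}
  \sqrt f=\sqrt{\MM^\eps}+\eps h, \qquad \|h\|_V^2\le CX.
\end{equation}
\end{lemma}

\begin{proof}
Let $\MM=nM_{u',\vartheta}$ be given by Lemma \ref{lem.coer}. It suffices to show that $|u'|\le C\eps X^{1/2}$, and we may
assume that $D(f)\le1$ and $u'\neq0$. Let $e=u'/|u'|$ and $\varphi=(e\cdot v)\zeta(v)$. Estimates \eqref{2.flux2} and \eqref{2.pot1} give
$|I_e(\varphi)|\le CD_\eps^{1/2}$. By Lemma \ref{lem.pot}, $|\Gamma[f]-\Gamma[\MM]|\le CD(f)^{1/2}$ in $\R^3$. Since $\Gamma[\MM]$ is
Lipschitz continuous, \eqref{3.Ie} implies that $|\Gamma[\MM](0)|\le C\eps X^{1/2}$. On the other hand, $A(v)\na\varphi=\zeta A(v)e$, and so
$$
  \Gamma[\MM](0)=-\frac{|u'|}{\vartheta}\int\MM\zeta\,e\cdot A(v)e\le-c|u'|.
$$
To obtain measurability, we double the constant in \eqref{3.h} and take the first suitable pair $(n,\vartheta)$ from a fixed
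countable dense set.
\end{proof}

From now on, we write
\begin{equation}\label{3.dec}
  f=\MM^\eps+\eps F+\eps^2h^2, \qquad F=2\sqrt{\MM^\eps}h.
\end{equation}

\subsection{Estimates for large velocities}

We set $K=\eps^{-1/4}$, $p=\vv$, and
$$
  \psi(v)=\frac{p^{32}}{(1+p^2/K^2)^{16}}, \qquad \omega(v)=\frac{32\,\psi(v)}{p^3(1+p^2/K^2)}.
$$
The weight $\psi$ is bounded, increasing in $|v|$, and allowed as a test function. It satisfies
\begin{equation}\label{3.psi}
  \na\psi=p\,\omega v, \qquad |\na^2\psi|\le Cp\,\omega, \qquad \psi\le p^{32}, \qquad \psi\ge cK^{32}\ \mbox{ for }|v|\ge K.
\end{equation}
If $p$ changes by a bounded factor, so does $\omega$.

\begin{lemma}\label{lem.weight}
It holds that
\begin{align}
  \iint ff_*G_1\psi&\le C-\int f\omega+CD(f)\int f\psi, \label{3.self} \\
  I_e(\psi)&\le C+\frac12\int f\omega+CK^2D(f)\int g\psi. \label{3.cross}
\end{align}
Estimate \eqref{3.self} is also valid for $g$.
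\end{lemma}

\begin{proof}
{\em Step 1: Distant collisions.} We claim that, for $0\le\theta\le1$ and all $v,v_*$,
\begin{equation}\label{3.far}
  \mathrm{1}_{N^c}G_\theta\psi(v,v_*)\le\omega(v)\Big(-2\theta+C\frac{\langle v_*\rangle}{\vv}\Big).
\end{equation}
If $\langle v_*\rangle\ge p/4$, which includes the set $N$, the left-hand side is at most $C\omega$ by \eqref{3.psi}, and the claim holds for
large $C$. Otherwise, we use $G_\theta\psi(v,0)=-2\theta p\,\omega/|v|\le-2\theta\omega$ and the bound
$|\na_{v_*}G_\theta\psi|\le C\omega/p$ on the segment from $0$ to $v_*$. This proves \eqref{3.far}.

Since $C\omega/p\le\omega/2+C'$, the set $N^c$ contributes at most $C-\frac32\int f\omega$ to the left-hand side of \eqref{3.self}, and at most
$C+\frac12\int f\omega$ to that of \eqref{3.cross}.

{\em Step 2: Close collisions.} Lemma \ref{lem.coer} and \eqref{2.pot1} yield
\begin{equation}\label{3.near}
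  \int_{N_x}\frac{f(v)\dd v}{|v-x|^2}\le C\big(e^{-c\xx^2}+\xx^3D(f)\big).
\end{equation}
In \eqref{3.self}, we symmetrize the integrand on $N$. This replaces $\na\psi(v)$ by $\frac12(\na\psi(v)-\na\psi(v_*))$, so
the integrand is bounded by $Cff_*p\,\omega(v)/|z|$. The energy bound gives $\int_{N_v}f_*\le Cp^{-2}$. By the Cauchy--Schwarz
inequality and \eqref{3.near}, the contribution of $N$ is at most
$$
  C\int f\omega\big(e^{-cp^2}+p^{3/2}D(f)^{1/2}\big)\le C+\frac12\int f\omega+CD(f)\int f\psi,
$$
where we used $p^3\omega\le32\psi$. This proves \eqref{3.self}.

For \eqref{3.cross}, let $x=\eps w$. On $N_x$, we have $|G_{\eps^2}\psi(v,x)|\le C\xx^2\omega(x)/|v-x|^2$. We integrate in $v$, apply \eqref{3.near}, and use
$\xx^5\omega(x)\le32K^2\psi(x)\le32K^2\psi(w)$.
\end{proof}

\begin{lemma}[Tails]\label{lem.tail}
For $0\le t\le\tau_\eps$,
$$
  \int_{\{|v|>K\}}(f+g)\le C\eps^6, \qquad \int_{\{|v|>K\}}(f+g)\vv^2\le C\eps^{1/2}.
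$$
\end{lemma}

\begin{proof}
The magnetic terms vanish for radial test functions.

{\em Step 1: Test function $\psi$ for the ions.} Since $\MM^\eps$ is centered, $|\na a[\MM^\eps](x)|\le C|x|$. We infer from \eqref{3.dec} and
Lemma \ref{lem.pot} that
$$
  |(A*f)(\eps w)|\le C\langle\eps w\rangle^4X, \qquad
  \eps^{-1}|\na a[f](\eps w)|\le C\big(|w|+\langle\eps w\rangle^3X\big).
$$
We have $\langle\eps w\rangle\le\langle w\rangle$ and $\langle\eps w\rangle^2\le1+\langle w\rangle^2/K^2$. Hence, by \eqref{3.psi},
$$
  \langle\eps w\rangle^4|\na^2\psi(w)|+\big(|w|+\langle\eps w\rangle^3\big)|\na\psi(w)|\le C\psi(w).
$$
Therefore, \eqref{2.g}, \eqref{3.self}, and $D(g)\le\eps X$ lead to
$$
  \ddt\int g\psi\le\frac C\eps+CX\int g\psi.
$$
Gronwall's lemma and \eqref{3.X} give $\int g\psi\le C/\eps$.

{\em Step 2: Test function $\psi$ for the electrons.} The electric term is bounded by $\eps|E|p^2\omega$. This is at most $\omega/2$ if $p^2\le c/\eps$.
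For larger $p$, it is at most $C\eps K^2p^{-3}\psi\le C\eps^2\psi$. Thus \eqref{2.f}, Lemma \ref{lem.weight}, and $D(f)\le\eps^2X$ show that
$$
  \ddt\int f\psi\le\frac{C}{\eps^2}+CX\int f\psi+\frac{CK^2}{\eps}X.
$$
It follows that $\int f\psi\le C\eps^{-2}$. As $K^{32}=\eps^{-8}$, the first claim is proved.

{\em Step 3: Energy in the tails.} Let $P$ be one of the polynomials $v_1,v_2,v_3,|v|^2/2$, and let $\phi=P\zeta_K$. Then $|\na^2\phi|\le C$.
The vector $Y$ in \eqref{2.flux1} satisfies $|Y|\le C|z|$, and $A(z)Y=0$ if $|v|,|v_*|\le K$. The first claim and the Cauchy--Schwarz inequality give
$\iint ff_*Y\cdot A(z)Y\le C\eps^3$, and similarly for $g$. Hence
\begin{equation}\label{3.selftail}
  \frac{1}{\eps^2}\Big|\iint ff_*G_1\phi\Big|+\frac1\eps\Big|\iint gg_*G_1\phi\Big|\le C\eps^{1/2}X.
\end{equation}

Now let $P=|v|^2/2$, and take $\varphi=\phi$ in \eqref{2.flux2}. Then $|Y|\le CK$, and $A(v-\eps w)Y=0$ if $|v|,|w|\le K$. The region $|v-\eps w|\ge1$
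contributes at most $CK^2\eps^6$ to the integral in \eqref{2.flux2}. In the remaining region, the integrand vanishes unless $|w|>K$ and
$|\eps w|\le3K$. By \eqref{2.pot1}, this part is at most $CK^2\eps^6(1+K^3D(f))\le CK^2\eps^6X$. We conclude that
$$
  \eps^{-2}|I_e(\phi)+\eps^2I_i(\phi)|\le CK\eps^2X\le C\eps^{1/2}X.
$$
We subtract \eqref{2.f}, divided by $\eps^2$, and \eqref{2.g} from the energy balance in \eqref{2.bal2}. The remaining electric terms are
bounded by $C\eps^{-1}\int_{\{|v|>K\}}(f+g)|v|\le C\eps^2$. Consequently,
$$
  \ddt\int(f+g)\frac{|v|^2}{2}(1-\zeta_K)\le C\eps^{1/2}X.
$$
The initial value is at most $CK^{-30}$. This bounds the energy in $\{|v|>2K\}$, and the first claim covers $\{K<|v|\le2K\}$.
\end{proof}

We record some consequences. We insert \eqref{3.dec}, estimate $h^2$ by \eqref{3.h} for $|v|\le K$, and use
$\eps^2h^2\le2(f+\MM^\eps)$ for $|v|>K$. This gives
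\begin{align}
  j^\eps&=u^\eps-\int Fv+O(\eps^{1/2}X), \label{3.j} \\
  |n^\eps-1|+|\vartheta^\eps-T_e^\eps|&\le C\int\vv^2|f-\MM^\eps|\le C\eps^{1/2}X. \label{3.fM}
\end{align}
Indeed, $\eps\int|v|h^2\le C\eps K^2X+C\eps^2$ and $\eps^2\int\vv^2h^2\le C\eps^2K^3X+C\eps^{1/2}$. We argue in the same way for $g$, with the Maxwellian from
Lemma \ref{lem.coer} and $D(g)\le\eps X$. The parameters of an admissible Maxwellian are Lipschitz functions of its moments, and so
\begin{equation}\label{3.gM}
  \int\langle w\rangle^2|g-M_{u^\eps,T_i^\eps}|\le C\big(\eps^{1/2}X+K^3\eps X\big)\le C\eps^{1/4}X.
\end{equation}

\subsection{The ion temperature}

\begin{lemma}\label{lem.ion}
Uniformly for $0\le t\le\tau_\eps$,
$$
  T_i^\eps(t)=T_i(0)+\kappa\int_0^t\frac{T_e^\eps-T_i^\eps}{(T_e^\eps)^{3/2}}\dd s+O(\eps^{1/2}).
$$
\end{lemma}

\begin{proof}
Let $\nu=\frac12\kappa n^\eps(\vartheta^\eps)^{-3/2}$. Since $\MM^\eps$ is radial, $a[\MM^\eps](0)=n^\eps\sqrt{2/(\pi\vartheta^\eps)}$, and
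$\Delta a[\MM^\eps]=-4\pi\MM^\eps$, we have
$$
  (A*\MM^\eps)(x)=\nu\vartheta^\eps\mathbb{I}+O(|x|), \qquad 2\na a[\MM^\eps](x)=-\nu x+O(|x|^2).
$$
Set $\mathcal{R}=2\na a[F](0)$, so that $|\mathcal{R}|\le CX^{1/2}$. For $|w|\le2K$, we deduce from \eqref{3.dec} and Lemma \ref{lem.pot} that
\begin{align*}
  (A*f)(\eps w)&=\nu\vartheta^\eps\mathbb{I}+O(\eps|w|+\eps X), \\
  2\eps^{-1}\na a[f](\eps w)&=-\nu w+\mathcal{R}+O\big(\eps|w|^2+\eps^{1/2}|w|^{1/2}X+\eps X\big).
\end{align*}
We use the test function $\phi=P\zeta_K$ in \eqref{2.g}, with $P$ as in \eqref{3.selftail}. Taking into account
$|\na\phi|\le C\langle w\rangle$, $\eps K\le\eps^{1/2}$, \eqref{3.selftail}, and Lemma \ref{lem.tail}, we find that
$$
  \ddt\int gP\zeta_K=\int g\big((E+w\times B+\mathcal{R}-\nu w)\cdot\na P+\nu\vartheta^\eps\Delta P\big)+O(\eps^{1/2}X).
$$
The truncated moments $U=\int gw\zeta_K$ and $W=\frac12\int g|w|^2\zeta_K$ therefore satisfy
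\begin{align*}
  \frac{\dd U}{\dd t}&=E+u^\eps\times B+\mathcal{R}-\nu u^\eps+O(\eps^{1/2}X), \\
  \frac{\dd W}{\dd t}&=(E+\mathcal{R})\cdot u^\eps-\nu\big(3T_i^\eps+|u^\eps|^2\big)+3\nu\vartheta^\eps+O(\eps^{1/2}X).
\end{align*}
By Lemma \ref{lem.tail}, $U=u^\eps+O(\eps^{1/2})$ and $W-\frac12|U|^2=\frac32T_i^\eps+O(\eps^{1/2})$. The terms with $\mathcal{R}$ cancel in
$$
  \ddt\Big(W-\frac12|U|^2\Big)=3\nu(\vartheta^\eps-T_i^\eps)+O(\eps^{1/2}X).
$$
We conclude by \eqref{3.fM} and \eqref{3.X}.
\end{proof}

\subsection{The electron fluctuation}

Fix $\varphi\in C_c^\infty(\R^3)$ and write $\mathcal{Q}(F_1,F_2)=\iint F_1F_{2*}G_1\varphi$.

\begin{lemma}\label{lem.el}
With an error constant depending on $\varphi$,
\begin{align*}
  \eps\ddt\int f\varphi&=-\int\big(\MM^\eps E+F\,v\times B\big)\cdot\na\varphi
  +\mathcal{Q}(\MM^\eps,F)+\mathcal{Q}(F,\MM^\eps) \\
  &\phantom{xx}{}+\Gamma[F](0)+\frac{1}{\vartheta^\eps}\int\MM^\eps u^\eps\cdot A(v)\na\varphi+O(\eps^{1/2}X).
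\end{align*}
\end{lemma}

\begin{proof}
We divide \eqref{2.f} by $\eps$ and insert \eqref{3.dec}. The field terms give the first integral up to $O(\eps X)$, since $\MM^\eps$ is radial.

Let $\rho=F+\eps h^2$. As $\mathcal{Q}(\MM^\eps,\MM^\eps)=0$,
$$
  \eps^{-1}\mathcal{Q}(f,f)=\mathcal{Q}(\MM^\eps,\rho)+\mathcal{Q}(\rho,\MM^\eps)+\mathcal{Q}(\eps\rho,\rho).
$$
If $\varphi$ is supported in $B_R$, then
$$
  |\mathcal{Q}(F_1,F_2)|\le C\|F_1\|_{L^1(B_R)}\sup_{v\in B_R}\int|F_{2*}|\big(|z|^{-1}+|z|^{-2}\big)\dd v_*.
$$
By Lemma \ref{lem.pot}, the supremum is at most $CX^{1/2}$ for $F_2=F$ and at most $C\eps X$ for $F_2=\eps h^2$. Moreover,
$|\eps\rho|=\eps|h|(\sqrt f+\sqrt{\MM^\eps})$ shows that $\|\eps\rho\|_{L^1(B_R)}\le C\min\{1,\eps X^{1/2}\}$. Hence
$\mathcal{Q}(\eps\rho,\rho)=O(\eps X)$, and we can replace $\rho$ by $F$ in the linear terms with the same error.

It remains to expand \eqref{3.Ie}. First, $A(v-x)v=A(v-x)x$ implies that
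$$
  \eps^{-1}\Gamma[\MM^\eps](\eps w)=\frac{1}{\vartheta^\eps}\int\MM^\eps w\cdot A(v-\eps w)\na\varphi\,\dd v
  =\frac{1}{\vartheta^\eps}\int\MM^\eps w\cdot A(v)\na\varphi\,\dd v+O(\eps|w|^2).
$$
Second, $\|A(\cdot-x)-A\|_{L^2(\R^3)}=C|x|^{1/2}$ and $\|\na F\|_{L^2(\R^3)}\le CX^{1/2}$, so that the last form in \eqref{3.Gamma} gives
$\Gamma[F](\eps w)=\Gamma[F](0)+O(\eps^{1/2}|w|^{1/2}X)$. Third, $\Gamma[\eps h^2]=O(\eps X)$ by \eqref{2.pot1}. An integration against $g$ finishes the proof.
\end{proof}

\subsection{Limit $\eps\to0$}

For $t>\tau_\eps$, we set $h=0$ and keep $u^\eps$, $T_e^\eps$, and $T_i^\eps$ constant. By \eqref{3.j}, the current is the sum of a bounded
term in $L^2(0,\tau_\eps)$ and a term that is $O(\eps^{1/2})$ in $L^1(0,\tau_\eps)$. In view of \eqref{2.bal2} and Lemma \ref{lem.ion}, the functions
$u^\eps$, $\mathcal{E}^\eps$, and $T_i^\eps$ are within $O(\eps^{1/2})$ of bounded sequences in $H^1(0,\tau)$. Thus, along a subsequence, $\tau_\eps\to\bar\tau$,
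$$
  (u^\eps,T_e^\eps,T_i^\eps)\to(\bar u,\bar T_e,\bar T_i)\quad\mbox{uniformly}, \qquad
  h\rightharpoonup\bar h\quad\mbox{weakly in }L^2(0,\tau;V).
$$
By \eqref{3.fM}, the bounded parameters $(n^\eps,\vartheta^\eps)$ converge to $(1,\bar T_e)$ in $L^2$ on the time interval under consideration.

We abbreviate $T=\bar T_e$ and $\bar M=M_{0,T}$, and we define $\chi$ by
$$
  2\sqrt{\bar M}\,\bar h=\bar M\Big(\frac{\bar u\cdot v}{T}+\chi\Big).
$$
Then \eqref{3.j} shows that $\mathrm{1}_{(0,\tau_\eps)}j^\eps$ converges weakly in $L^1(0,\tau)$ to a function $\bar j$, which on $(0,\bar\tau)$ equals
\begin{equation}\label{3.jbar}
  \bar j=-\int\bar Mv\chi.
\end{equation}

The terms in Lemma \ref{lem.el} that contain $F$ are bounded linear functionals of $h\in V$. They depend Lipschitz continuously on $(n^\eps,\vartheta^\eps)$, so we
can pass to the limit in the sense of distributions in $(0,\bar\tau)$. The left-hand side tends to zero. Let $\BB_T$ be the form \eqref{2.B} with $\bar M$
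in place of $M$. For $F=\bar M\Phi$, an integration by parts gives
$$
  \mathcal{Q}(\bar M,F)+\mathcal{Q}(F,\bar M)+\Gamma[F](0)=-\BB_T(\Phi,\varphi).
$$
Furthermore,
\begin{align*}
  \BB_T(\bar u\cdot v,\varphi)&=\int\bar M\bar u\cdot A(v)\na\varphi, \\
  \int\bar M\Big(E+\frac{\bar u\cdot v}{T}\,v\times B\Big)\cdot\na\varphi&=\frac1T\int\bar M\varphi\,v\cdot(E+\bar u\times B).
\end{align*}
Using a countable dense set of test functions, we conclude that for a.e.\ $t\in(0,\bar\tau)$ and all $\varphi\in C_c^\infty(\R^3)$,
$$
  \BB_T(\chi,\varphi)+\int\bar M\chi(v\times B)\cdot\na\varphi=-\frac1T\int\bar M\varphi\,v\cdot(E+\bar u\times B).
$$
The substitution $v\mapsto\sqrt Tv$ turns $\BB_T$ into $T^{-3/2}\BB$. Hence $\chi(\sqrt T\,\cdot)$ satisfies the assumption of Lemma \ref{lem.cell} with
$b=T^{3/2}B$ and $e=-T(E+\bar u\times B)$. Together with \eqref{3.jbar}, this is Ohm's law:
$$
  \bar j=T^{3/2}\Sigma(T^{3/2}B)(E+\bar u\times B).
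$$

The limit in \eqref{2.bal2} and Lemma \ref{lem.ion} gives the equations for $\bar u$ and $\bar T_i$ as well as
$$
  \ddt\Big(\frac32(\bar T_e+\bar T_i)+\frac12|\bar u|^2\Big)=E\cdot\bar j.
$$
Since $\bar u\cdot(\bar j\times B)=-\bar j\cdot(\bar u\times B)$, the equation for $\bar T_e$ follows. By uniqueness,
$(\bar u,\bar T_e,\bar T_i)=(u,T_e,T_i)$ in $[0,\bar\tau]$. In particular, $\mathcal{E}^\eps(\tau_\eps)$ converges to a number smaller than $C_0$. Thus
$\tau_\eps=\tau$ for small $\eps$ in the subsequence. As the initial subsequence was arbitrary and the limit is unique, the whole family converges. The convergence of
$f^\eps$ and $g^\eps$ follows from \eqref{3.fM} and \eqref{3.gM}.

If $E=B=0$, then \eqref{2.bal2} shows that $T_e^\eps+T_i^\eps=T_e+T_i+O(\eps)$. Lemma \ref{lem.ion} and Gronwall's lemma yield the rate $\eps^{1/2}$.
This completes the proof of Theorem \ref{thm.lim}.

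\begin{appendix}

\section{Proof of Lemma \ref{lem.cell}}\label{sec.cell}

The difficulty is that $\BB(\chi,\chi)$ and $\int M\chi^2$ are not known to be finite. We write
$\|\chi\|_*=\|\sqrt M\chi\|_V$, denote by $(\cdot,\cdot)$ the complex scalar product of $L^2(M\dd v)$, and extend $\BB$ sesquilinearly.

Let $b=|b|e_3$. Then $(v\times b)\cdot\na=-|b|\pa_\alpha$, where $\alpha$ is the azimuthal angle. Let $\chi_m$ and $S_m$ be the $m$th Fourier components of $\chi$ and
$e\cdot v$ with respect to $\alpha$. Only $m=0,\pm1$ contribute to $\int Mv\chi$. Since $\BB$ is invariant under rotations,
\begin{equation}\label{a.mode}
  \BB(\chi_m,\varphi)+\mathrm{i}m|b|(\chi_m,\varphi)=(S_m,\varphi).
\end{equation}
By density, this holds for all $\varphi\in H^1(\R^3)$ with compact support in $\R^3\setminus\{0\}$.

We split the form as
$$
  \BB(\chi,\varphi)=\int M\na\chi\cdot\mathsf{A}\na\bar\varphi-\iint MM_*\na\chi_*\cdot A(z)\na\bar\varphi,
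  \qquad \mathsf{A}=A+A*M.
$$
The double integral is bounded by $C\|\chi\|_*\|\varphi\|_*$, because $M\na\chi\in L^1\cap L^2$. Moreover,
$\mathsf{A}(v)v=-(\diver A)*M$, and so $|\mathsf{A}(v)v|\le C|v|\vv^{-3}$. The radial cutoff $\rho_R=\zeta_R-\zeta_{1/R}$ therefore satisfies
$$
  |\na\rho_R|\le C|v|^{-1}, \qquad |\mathsf{A}\na\rho_R|\le C|v|^{-1}\vv^{-3}.
$$
By \eqref{2.hardy}, $\rho_R\chi_m\to\chi_m$ in $\|\cdot\|_*$ as $R\to\infty$, the norm $\|\rho_R^2\chi_m\|_*$ is bounded, and
$$
  |\BB(\chi_m,\rho_R^2\chi_m)-\BB(\rho_R\chi_m,\rho_R\chi_m)|\le C\|\chi\|_*^2.
$$
We take $\varphi=\rho_R^2\chi_m$ in \eqref{a.mode} and separate real and imaginary parts. It follows that $\rho_R\chi_m$ is bounded in the completion $\mathcal{Y}$ of $C_c^\infty(\R^3)$ with respect to
$\BB(\varphi,\varphi)+|m||b|(\varphi,\varphi)$.

For fixed $\varphi\in C_c^\infty(\R^3)$, both sides of \eqref{a.mode} are continuous in $\chi_m$ with respect to $\|\cdot\|_*$. Hence any weak limit of $\rho_R\chi_m$ in $\mathcal{Y}$ solves
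\eqref{a.mode}, and this solution is unique by the Lax--Milgram lemma. The functionals $(\cdot,v_k)$ are continuous on $\mathcal{Y}$ by \eqref{2.cont}. By rotation invariance, the spectral measure of $L$ for the pair $(v_k,v_l)$ is $\delta_{kl}\mu$. The
spectral theorem now gives
$$
  (\chi_m,v_k)=(S_m,v_k)\int_0^\infty\frac{\dd\mu(\lambda)}{\lambda+\mathrm{i}m|b|}.
$$
For $e=e_3$, only $S_0=v_3$ occurs, and for $e=e_1$, we have $S_{\pm1}=\frac12(v_1\pm\mathrm{i}v_2)$. Summation over $m$ yields $\Sigma(b)e$ in both cases. The general case follows by linearity and rotation.

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We follow the strategy of Villani \cite{Vil98}, using the gradient bound of Lemma \ref{lem.coer}.

{\em Step 1: Approximation.} We replace $A$ by $A_\delta$ and add $\delta\Delta f_k$ to the right-hand side of \eqref{1.eq}. The initial data are truncated, renormalized to the same mass, and convolved
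with a narrow Gaussian. This can be done so that they converge in $L^1(\R^3;\vv^2\dd v)$, together with their entropies.

The coefficients $A_\delta*f_l$ and all their derivatives are bounded in terms of $\delta$ and the masses. We freeze them and solve the resulting linear, uniformly parabolic equations. The linear flow is contractive
in $L^1$ and propagates $W^{2,1}$ norms with at most exponential growth. Thus Banach's fixed-point theorem in $C([0,t_0];L^1)$ applies and can be iterated. The global solution $f_k^\delta$ is smooth and has Gaussian upper and lower bounds.

It conserves mass and satisfies \eqref{2.ent} with the productions $D_{kl}^\delta$ of the kernel $A_\delta$. It also satisfies \eqref{2.bal}, up to a term of order $\delta$ in the energy. Hence, on any interval $[0,\tau]$, the energies, the entropies, and
$\int_0^\tau D_{kl}^\delta\dd t$ are bounded uniformly in $\delta$. By Lemma \ref{lem.coer}, $(f_k^\delta)^{1/2}$ is bounded in $L^2(0,\tau;V)$.

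{\em Step 2: Uniform integrability.} We test the $k$th equation with $m_k\Psi$, where $\Psi=\frac12|v|^2(1-\zeta_R)$, and sum over $k$. The difference $\na\Psi(v)-\na\Psi(v_*)$ is bounded by $C|z|$ and vanishes for
$|v|,|v_*|\le R$. As in \eqref{2.flux1}, the collision terms are at most $CR^{-1/2}\sum_{k,l}(D_{kl}^\delta)^{1/2}$. The other terms are $O(1/R)$. Thus the energy in $\{|v|>2R\}$ tends to zero as $R\to\infty$, uniformly in $\delta$ and $t\le\tau$.

Next, we split $f_l^\delta$ at a level $\lambda>2$ and use the entropy bound and \eqref{2.hardy}. For any $r>0$,
\begin{equation}\label{b.diag}
  \iint_{\{|v|<R,\,|z|<r\}}\frac{f_k^\delta f_{l*}^\delta}{|z|^2}\le C\lambda r+\frac{C(R)}{\log\lambda}\|(f_k^\delta)^{1/2}\|_V^2.
\end{equation}
With $r=1$, this shows that the right-hand side of the approximate version of \eqref{2.weak} is uniformly integrable in time.

{\em Step 3: Limit $\delta\to0$.} By the theorems of Arzel\`a--Ascoli and Dunford--Pettis, a subsequence of $f_k^\delta(t)$ converges weakly in $L^1(\R^3;\vv^2\dd v)$ for every $t$, and the limit is weakly continuous. Since $f_k^\delta$ is bounded in
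$L^2(0,\tau;W^{1,1}_{\rm loc})$, the Aubin--Lions lemma gives strong convergence in $L^1(\R^3\times(0,\tau))$.

In \eqref{2.weak}, the kernels converge uniformly on $\{|z|\ge r\}$. The remaining part is small by \eqref{b.diag}, if we let first $r\to0$ and then $\lambda\to\infty$. The balances \eqref{2.bal} pass to the limit by Step 2.
Finally, $(\na_v/m_k-\na_{v_*}/m_l)(f_k^\delta f_{l*}^\delta)^{1/2}$ converges weakly in $L^2_{\rm loc}$, and $A_\delta$ increases to $A$. Hence \eqref{2.ent} follows by lower semicontinuity. A diagonal argument in $\tau$ ends the proof.

\end{appendix}

\end{document}
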